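\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{{\rm G}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\St}{{\rm St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
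\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\btau}{\boldsymbol{\tau}}

\begin{document}

\title[Multiplicities of principal series upon restriction]{Hom and Ext multiplicities of principal series \\ upon restriction from $\GL(n)$ to $\GL(n-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field, and let $\Pi$ be a representation of $\GL_n(F)$ parabolically induced from an irreducible cuspidal representation. We determine $\dim\Ext^i_{\GL_{n-1}(F)}(\Pi,\pi)$ for every irreducible representation $\pi$ of $\GL_{n-1}(F)$ and every $i\geq 0$. It is the $i$-th Betti number of an explicit graded module attached to an arrangement of linear subspaces. For generic $\pi$ this gives a necessary and sufficient condition for multiplicity one, which is also equivalent to the vanishing of the higher $\Ext$ groups.

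We then study the size of $\dim\Hom_{\GL_{n-1}(F)}(\Pi,\pi)$. For generic $\pi$ it is at most $2^{n-1}$, and the base $2$ is optimal. For arbitrary irreducible $\pi$, and even for unitary $\pi$, no exponential bound holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field, let $\G_n=\GL_n(F)$, and let $\nu=|\det|_F$. For $n\geq 2$ we view $\G_{n-1}$ as the upper left block of $\G_n$. This paper concerns the spaces $\Ext^i_{\G_{n-1}}(\Pi,\pi)$, where $\Pi$ and $\pi$ are smooth representations of $\G_n$ and $\G_{n-1}$.

If both representations are irreducible, the $\Hom$ space has dimension at most one, by Aizenbud, Gourevitch, Rallis and Schiffmann \cite{agrs}. K.Y. Chan \cite{chq} has determined when it is nonzero, and Pattanayak \cite{pa} has made the criterion algorithmic. The study of the higher $\Ext$ groups was proposed by Prasad \cite{pr}. They vanish for generic pairs, by Chan and Savin \cite{cs}, and more generally when $\Pi$ and $\pi^\vee$ are standard, by Chan \cite{ch23}. For representations of Arthur type there are partial results in \cite{qa24,cq}.

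For a reducible principal series $\Pi$ the multiplicity can exceed one. Venketasubramanian \cite{vs} showed that it is at most $2$ when $\pi$ is trivial. Qadri \cite{qa} asked whether it can be determined, or at least bounded, for every irreducible $\pi$. His main result is about
\[ \Pi=\rho_1\times\dots\times\rho_k \quad (\rho_s \text{ cuspidal}) \]
and an irreducible generic $\pi=Q(\Delta_1)\times\dots\times Q(\Delta_r)$. Here $Q(\Delta)$ is the essentially square integrable representation attached to the segment $\Delta=[a(\Delta),b(\Delta)]$. Call $\Pi$ \emph{bad} to $\Delta$ if the members of $[\nu^{-1/2}a(\Delta),\nu^{1/2}b(\Delta)]$, in increasing order, form a subsequence of $\rho_1,\dots,\rho_k$, and \emph{good} to $\Delta$ otherwise. Theorem 1.1 of \cite{qa} gives multiplicity one and higher $\Ext$ vanishing under two hypotheses:
\begin{itemize}
\item[(A)] the segments $\Delta_j$ lie on distinct cuspidal lines;
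\item[(B)] $\Pi$ is good to every $\Delta_j$.
\end{itemize}
Qadri also showed that the Steinberg representation $\St_{n-1}$ has multiplicity $n$ in $\xi(n)=\nu^{-(n-1)/2}\times\dots\times\nu^{(n-1)/2}$.

We have two aims. The first is to compute all the $\Ext$ groups without (A) or (B), and without assuming that $\pi$ is generic. The second is to find how large the multiplicity can be. The answer to the first uses the following extension of Qadri's condition.

\begin{definition}
Let $\Delta_1,\dots,\Delta_r$ be segments, and suppose that $j=l$ or that $\Delta_l$ precedes $\Delta_j$. A \emph{chain of type $(j,l)$} is a subset $C=\{c_1<\dots<c_m\}$ of $\{1,\dots,k\}$ such that $\rho_{c_1},\dots,\rho_{c_m}$ are the members of
\[ [\nu^{-1/2}a(\Delta_j),\nu^{1/2}b(\Delta_l)] \]
in increasing order. To such a chain we attach the prime ideal
\[ \fp_{j,l,C}=(y_j-y_l,\ x_c-y_j : c\in C) \]
of the polynomial ring $P=\C[x_1,\dots,x_k,y_1,\dots,y_r]$.
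\end{definition}

Thus $\Pi$ is bad to $\Delta_j$ exactly when there is a chain of type $(j,j)$. For a finitely generated graded module $N$ over a polynomial ring $S$, write $\beta_i^S(N)=\dim\Tor_i^S(N,\C)$ for its Betti numbers. In particular $\beta^S_0(N)$ is the minimal number of generators of $N$. An empty intersection of ideals means the whole ring.

\begin{theorem}\label{main}
Let $\Pi=\rho_1\times\dots\times\rho_k$ be a representation of $\G_n$ with each $\rho_s$ cuspidal. Let $\pi=Q(\Delta_1)\times\dots\times Q(\Delta_r)$ be a representation of $\G_{n-1}$, where the segments and their order are arbitrary. Let $I(\Pi,\pi)\subset P$ be the intersection of the ideals $\fp_{j,l,C}$ over all chains of type $(j,l)$ with $j\leq l$. Then for all $i\geq 0$,
\[ \dim\Ext^i_{\G_{n-1}}(\Pi,\pi)=\beta_i^P\big(I(\Pi,\pi)\big). \]
\end{theorem}

For irreducible generic $\pi$ only the types $(j,j)$ occur. So hypothesis (A) can be dropped from Qadri's theorem, and hypothesis (B) is necessary.

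\begin{corollary}\label{criterion}
Let $\Pi$ and $\pi$ be as in Theorem \ref{main}, with $\pi$ irreducible. The following are equivalent:
\begin{enumerate}
\item $\Pi$ is good to every $\Delta_j$;
\item $\dim\Hom_{\G_{n-1}}(\Pi,\pi)=1$;
\item $\Ext^1_{\G_{n-1}}(\Pi,\pi)=0$;
\item $\Ext^i_{\G_{n-1}}(\Pi,\pi)=0$ for all $i\geq 1$.
\end{enumerate}
If $\Pi$ is bad to $\Delta_j$, and $\Delta_j$ has $m$ members, then $\dim\Ext^i_{\G_{n-1}}(\Pi,\pi)\geq\binom{m+1}{i+1}$ for all $i\geq 0$.
\end{corollary}

\begin{remark}
For $\Pi=\xi(n)$ and $\pi=\St_{n-1}$ the ideal is $(x_1-y_1,\dots,x_n-y_1)$. Hence $\dim\Ext^i_{\G_{n-1}}(\xi(n),\St_{n-1})=\binom{n}{i+1}$. The case $i=0$ is \cite[Theorem 1.2(B)]{qa}.
\end{remark}

The next theorem covers every irreducible representation of $\G_{n-1}$.

\begin{theorem}\label{irreducible}
Let $\Pi$ be as in Theorem \ref{main}, and let $\pi$ be the irreducible representation of $\G_{n-1}$ with Langlands data $\Delta_1,\dots,\Delta_r$. Let $I$ be the intersection of the ideals $\fp_{j,l,C}$ over the chains with $j=l$, and let $J$ be their intersection over all chains. Put
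\[ \Theta=\prod_{\Delta_l \text{ precedes } \Delta_j}(y_j-y_l),\qquad \fy=(y_1,\dots,y_r),\qquad N=(\Theta I+\fy J)/\fy J. \]
Then $N$ is a graded module over $P/\fy=\C[x_1,\dots,x_k]$, and for all $i\geq 0$,
\[ \dim\Ext^i_{\G_{n-1}}(\Pi,\pi)=\beta_i^{P/\fy}(N). \]
\end{theorem}

\begin{remark}
For example, let $\Pi=1\times\nu^{-1}\times 1$ and let $\pi$ be the trivial representation of $\G_2$, with $\Delta_1=\{\nu^{1/2}\}$ and $\Delta_2=\{\nu^{-1/2}\}$. Then $I=(x_2-y_2,x_3-y_2)$ and $J=\Theta I+((x_1-y_2)(x_3-y_2))$. The module $N$ needs two generators, so the multiplicity is $2$.
\end{remark}

We turn to the size of the multiplicity. Under hypothesis (A) it is given by a simple count, and its maximum can be found exactly. Let $f(n)$ be the largest product of positive integers with sum $n$; for instance $f(3m)=3^m$.

\begin{theorem}\label{lines}
Let $\Pi$ and $\pi$ be as in Theorem \ref{main}, and assume {\rm (A)}. Then $\dim\Hom_{\G_{n-1}}(\Pi,\pi)$ is the number of inclusion-minimal subsets of $\{1,\dots,k\}$ that meet every chain. This number is at most $f(n)$, and the value $f(n)$ is attained for every $n$.
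\end{theorem}

Now let $\Pi$ range over all principal series of $\G_n$, that is, all representations parabolically induced from irreducible representations. Let $\mu(n)$ be the maximum of $\dim\Hom_{\G_{n-1}}(\Pi,\pi)$ over all such $\Pi$ and all irreducible $\pi$. Let $\mu_{\rm gen}(n)$ be the same maximum with $\pi$ required to be generic.

\begin{theorem}\label{growth}
\leavevmode
\begin{enumerate}
\item We have $\mu_{\rm gen}(n)\leq 2^{n-1}$ for all $n$, and $\lim_{n\to\infty}\mu_{\rm gen}(n)^{1/n}=2$.
\item There is an absolute constant $c>0$ such that $\mu(n)\geq(\log n)^{cn}$ for all large $n$. This remains true if $\pi$ is required to be unitary.
\end{enumerate}
\end{theorem}

\begin{remark}
The exact formulas above need cuspidal inducing data. For other principal series, which are quotients of these, we obtain only upper bounds. We do not determine the exact value of $\mu_{\rm gen}(n)$ or the true order of growth of $\mu(n)$.
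\end{remark}

\begin{remark}
To prove Theorem \ref{main} we twist all the factors by variable unramified characters and take coinvariants. The result is a module over a Laurent polynomial ring, and we show that it is locally an ideal. The main step compares the left and right Bernstein-Zelevinsky filtrations, a technique due to Chan and Savin \cite{cs} which also underlies \cite{ch23,qa}. The ideals that appear resemble the wheel conditions of Feigin and Odesskii \cite{fo}, although we use nothing from that theory. The lower bounds in Theorem \ref{growth} start from Zelevinsky's observation that $\nu^{-1/2}\times\nu^{1/2}\times\nu^{-1/2}$ is semisimple \cite{ze}, and from Tadi\'c's description of the ends of complementary series.
\end{remark}

\subsection*{Organization of the Paper}
Section \ref{s:prelim} collects the known results that we need. In Section \ref{s:families} we introduce the module of coinvariants and its two filtrations. Theorem \ref{main} and Corollary \ref{criterion} are proved in Section \ref{s:main}. Sections \ref{s:irr}, \ref{s:lines} and \ref{s:growth} contain the proofs of Theorems \ref{irreducible}, \ref{lines} and \ref{growth}.

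\section{Preliminaries}\label{s:prelim}

\subsection{Basic Notations}
Representations are smooth and complex, and cuspidal representations are irreducible. We write $\times$ for normalized parabolic induction, $\sigma^\vee$ for the smooth dual, and $V_H$ for the coinvariants of $V$ under a group $H$. If $\sigma$ is a representation of $\G_m$ we put $n(\sigma)=m$. We often use the identity $\Hom_H(V,\tau^\vee)=((V\otimes\tau)_H)^*$.

The cuspidal line of $\rho$ is the ordered set $\{\nu^i\rho: i\in\mathbb Z\}$. A segment $\Delta=[a(\Delta),b(\Delta)]$ is a finite interval in a cuspidal line, and $|\Delta|$ is its number of members. An \emph{initial part} (resp.\ \emph{final part}) of $\Delta$ is a subinterval which is empty or contains $a(\Delta)$ (resp.\ $b(\Delta)$). We say that $\Delta'$ \emph{precedes} $\Delta$ if they lie on one line and
\[ a(\Delta')<a(\Delta)\leq\nu b(\Delta')\leq b(\Delta). \]
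Two segments are \emph{linked} if one precedes the other.

The representation $Q(\Delta)$ is the unique irreducible quotient of the product of the members of $\Delta$ in increasing order. A product $Q(\Delta_1)\times\dots\times Q(\Delta_r)$ is \emph{standard} if $\Delta_j$ does not precede $\Delta_l$ for $j<l$. It then has a unique irreducible quotient, whose \emph{Langlands data} are $\Delta_1,\dots,\Delta_r$.

We use the following facts from \cite{ze,ro}.
\begin{itemize}
\item A product of representations $Q(\Delta_j)$ is irreducible exactly when no two segments are linked. These products are the irreducible generic representations.
\item If $\Delta'$ precedes $\Delta$, then $Q(\Delta)\times Q(\Delta')$ has length two, and $Q(\Delta\cup\Delta')\times Q(\Delta\cap\Delta')$ is a submodule.
\item Factors supported on different cuspidal lines commute.
\item The cuspidal Jacquet module of $Q(\Delta)$ is the tensor product of the members of $\Delta$ in decreasing order.
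\item The involution $\theta(g)={}^tg^{-1}$ preserves $\G_{n-1}$, takes each irreducible representation to its dual, and reverses products.
\end{itemize}

\subsection{Derivatives}
Let $V^{(i)}$ be the $i$-th Bernstein-Zelevinsky derivative, an exact functor. The nonzero derivatives of $Q(\Delta)$ are the $Q(\Gamma)$ with $\Gamma$ a final part of $\Delta$. The derivative of a product is filtered by the products of the derivatives (the Leibniz rule).

Let $\mathcal G_e$ be the Gelfand-Graev representation of $\G_e$. For any representation $V$ of $\G_n$, the restriction to $\G_{n-1}$ has a functorial increasing filtration with layers
\[ \nu^{1/2}V^{(n-d)}\times\mathcal G_{n-1-d},\qquad d=0,1,\dots,n-1 \]
(see \cite{bz}). The \emph{bottom layer}, $d=0$, is a submodule. For representations $\sigma$ of $\G_d$ and $\tau$ of $\G_{n-1}$, Frobenius reciprocity gives a natural isomorphism
\begin{equation}\label{frob}
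\big((\sigma\times\mathcal G_{n-1-d})\otimes\tau\big)_{\G_{n-1}}\cong\big(\sigma\otimes\tau^{(n-1-d)}\big)_{\G_d}.
\end{equation}

\subsection{Standard Representations}

\begin{theorem}[{Chan \cite[Theorem 1.1]{ch23}}]\label{chan}
Let $\Pi$ and $\pi^\vee$ be standard representations of $\G_n$ and $\G_{n-1}$. Then $\Hom_{\G_{n-1}}(\Pi,\pi)\cong\C$, and $\Ext^i_{\G_{n-1}}(\Pi,\pi)=0$ for $i\geq 1$.
\end{theorem}

This applies in particular when both representations are irreducible and generic.

\begin{lemma}\label{topdegree}
Let $\xi$ be the product of the members of a segment $\Sigma$ in increasing order. Let $\sigma$ be a product of cuspidal representations whose lines differ from one another and from the line of $\Sigma$. If $\pi^\vee$ is standard, then $\Ext^i_{\G_{n-1}}(\xi\times\sigma,\pi)=0$ for $i\geq|\Sigma|$.
\end{lemma}

\begin{proof}
The Langlands data of a composition factor $L$ of $\xi$ form a partition of $\Sigma$ into $t\leq|\Sigma|$ segments. We show by induction on $t$ that $\Ext^i(L\times\sigma,\pi)=0$ for $i\geq t$. Write $L=\lambda/K$ with $\lambda$ standard. The composition factors of $K$ correspond to strictly coarser partitions (see \cite[\S 2 and \S 7]{ze} and \cite{ro}); in particular $K=0$ if $t=1$. Since $\lambda\times\sigma$ is standard, Theorem \ref{chan} shows that $\Ext^{i-1}(K\times\sigma,\pi)$ maps onto $\Ext^i(L\times\sigma,\pi)$ for $i\geq1$. The former space vanishes for $i\geq t$ by induction.
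\end{proof}

\section{Filtrations for Families of Induced Representations}\label{s:families}

In this section and the next, $\Pi$ and $\pi$ are as in Theorem \ref{main}.

\subsection{The Module of Coinvariants}
Let $v$ be the normalized valuation of $F$. For a representation $\sigma$ of $\G_m$ and a variable $X$, let $\sigma[X]$ be the space $\sigma\otimes\C[X^{\pm1}]$, with $g$ acting by $\sigma(g)X^{v(\det g)}$. Put
\[ \bPi=\rho_1[X_1]\times\dots\times\rho_k[X_k],\qquad \btau=Q(\Delta_1^\vee)[Y_1^{-1}]\times\dots\times Q(\Delta_r^\vee)[Y_r^{-1}]. \]
These are free modules over $R_X=\C[X_1^{\pm1},\dots,X_k^{\pm1}]$ and $R_Y=\C[Y_1^{\pm1},\dots,Y_r^{\pm1}]$ respectively. Let $R=R_X\otimes R_Y$. At a point $z\in(\C^\times)^{k+r}$ they specialize to $\Pi_z$ and $\pi_z^\vee$, where $\Pi_z$ and $\pi_z$ arise from $\Pi$ and $\pi$ by unramified twists of the factors. For any representation $\tau$ of $\G_{n-1}$ define
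\[ \cM(\tau)=(\bPi\otimes\tau)_{\G_{n-1}}, \]
and let $M$ be the $R$-module $\cM(\btau)$.

Put $x_s=X_s-1$ and $y_j=Y_j-1$. Let $\fm\subset R$ be the maximal ideal of the point $z=1$, and let $\cO=R_\fm$. Then $\cO$ is also the local ring of $P$ at the origin.

\begin{lemma}\label{koszul}
The functor $\cM$ is exact, and $M/\fy M=\cM(\pi^\vee)$. For all $\tau$, $z$ and $i$,
\begin{align}
\Ext^i_{\G_{n-1}}(\Pi,\tau^\vee)&\cong\Tor_i^{R_X}(\cM(\tau),\C_1)^*,\label{tor1}\\
\Ext^i_{\G_{n-1}}(\Pi_z,\pi_z)&\cong\Tor_i^R(M,\C_z)^*,\label{tor2}
\end{align}
where $\C_z$ is the residue field at $z$.
\end{lemma}

\begin{proof}
The representation $\bPi$ is one of Bernstein's projective generators \cite{be}. Restriction to $\G_{n-1}$ preserves projectivity, because its right adjoint, smooth induction, is exact. As $\cM(\tau)^*=\Hom_{\G_{n-1}}(\bPi,\tau^\vee)$, the functor $\cM$ is exact.

The Koszul complex of $\bPi$ on $x_1,\dots,x_k$ is a projective resolution of $\Pi$. This gives \eqref{tor1}, and the same formula holds for $\Pi_z$. The Koszul complex of $\btau$ on the elements $Y_j-Y_j(z)$ resolves $\pi_z^\vee$. By exactness the corresponding Koszul complex of $M$ resolves $\cM(\pi_z^\vee)$. The remaining assertions follow.
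\end{proof}

\subsection{Left and Right Patterns}
Consider tuples $E=(E_1,\dots,E_r)$ of pairwise disjoint subsets of $\{1,\dots,k\}$, and list each $E_j$ in increasing order.
\begin{itemize}
\item $E$ is a \emph{left pattern} if, for every $j$, the sequence $(\nu^{1/2}\rho_s)_{s\in E_j}$ is an initial part of $\Delta_j$ in increasing order.
\item $E$ is a \emph{right pattern} if, for every $j$, the sequence $(\nu^{-1/2}\rho_s)_{s\in E_j}$ is a final part of $\Delta_j$ in increasing order.
\end{itemize}
In either case put
\[ \fq_E=(x_s-y_j : 1\leq j\leq r,\ s\in E_j)\subset\cO. \]
This is a prime ideal of height $\sum_j|E_j|$, generated by a regular sequence. Note that $x_s-y_j\in\fq_E$ only if $s\in E_j$.

Let $E$ be a left pattern and $E'$ a right pattern. Since $\nu^{-1}a(\Delta_j)$ and $\nu b(\Delta_j)$ are not in $\Delta_j$, we have
\begin{equation}\label{asym}
\min E_j\notin E_j' \ \text{ if } E_j\neq\emptyset,\qquad \max E'_j\notin E_j \ \text{ if } E'_j\neq\emptyset.
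\end{equation}

\begin{lemma}\label{filtration}
The $R$-module $M$ is finitely generated. The module $M_\fm$ has an increasing filtration whose quotients are the $\cO/\fq_E$, one for each left pattern $E$. They appear in order of increasing $\sum_j\sum_{s\in E_j}n(\rho_s)$. The same holds for right patterns.
\end{lemma}

\begin{proof}
For $D\subsetneq\{1,\dots,k\}$ put $d=\sum_{s\in D}n(\rho_s)$. Let $\bPi_D$ be the ordered product of the $\rho_s[X_s]$ with $s\in D$, tensored with $\C[X_s^{\pm1}:s\notin D]$. By the Bernstein-Zelevinsky filtration and the Leibniz rule, $\bPi|_{\G_{n-1}}$ has an $R_X$-linear filtration with quotients $\nu^{1/2}\bPi_D\times\mathcal G_{n-1-d}$, in order of increasing $d$.

Each $\bPi_D$ is projective. By \eqref{frob} these quotients are therefore flat over the Hecke algebra of $\G_{n-1}$. So $M$ has a filtration with quotients
\begin{equation}\label{layer}
\big(\nu^{1/2}\bPi_D\otimes\btau^{(n-1-d)}\big)_{\G_d},
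\end{equation}
and \eqref{layer} is exact as a functor of its second argument.

By the Leibniz rule, $\btau^{(n-1-d)}$ is filtered by the products of the $Q(\Gamma_j^\vee)[Y_j^{-1}]$, where $\Gamma_j$ is an initial part of $\Delta_j$. We apply Frobenius reciprocity and the geometric lemma to these products. Only the cuspidal part of the Jacquet module contributes. Its terms are indexed by decompositions $D=\bigsqcup_jE_j$ with $|E_j|=|\Gamma_j|$. In such a term the $i$-th element $s$ of $E_j$ is paired with the $i$-th member $\alpha_s$ of $\Gamma_j$, which must satisfy $n(\alpha_s)=n(\rho_s)$. The corresponding quotient is
\[ \Big(R\otimes\bigotimes_{s\in D}(\nu^{1/2}\rho_s\otimes\alpha_s^\vee)\Big)_{\prod_{s\in D}\G_{n(\rho_s)}}, \]
where for $s\in E_j$ the $s$-th group acts on $R$ through $(X_s/Y_j)^{v(\det)}$.

The coinvariants of $\nu^{1/2}\rho_s\otimes\alpha_s^\vee$ under the kernel of $v\circ\det$ form a finite direct sum of unramified characters. By Schur's lemma these are distinct, and the trivial one occurs exactly when $\nu^{1/2}\rho_s\cong\alpha_s$. So the quotient above is a finite direct sum of modules $R/(\zeta_sX_s-Y_j : s\in E_j,\ 1\leq j\leq r)$ with $\zeta_s\in\C^\times$. Only a summand with all $\zeta_s=1$ survives localization at $\fm$. There is one such summand if $E$ is a left pattern, and none otherwise.

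For right patterns, apply this result to $\theta(\bPi)$ and $\theta(\btau)$. They have the same coinvariants $M$, with the factors dualized and reversed and the variables inverted.
\end{proof}

The term $D=\emptyset$ in \eqref{layer} is a submodule $R_X\otimes\btau^{(n-1)}$ of $M$, free of rank one over $R$. We denote a generator by $m_0$. It comes from the bottom layer of $\bPi$ and corresponds to the empty left pattern.

\section{Proof of Theorem \ref{main}}\label{s:main}

By \eqref{tor2} at $z=1$, Theorem \ref{main} follows from the next proposition.

\begin{proposition}\label{ideal}
We have $M_\fm\cong I(\Pi,\pi)\cO$.
\end{proposition}

We call the ideals $\fp_{j,l,C}\cO$ with $j\leq l$ the \emph{chain primes}. A chain of type $(j,l)$ has $|\Delta_j\cap\Delta_l|+1$ elements. Its prime has height $|C|$ if $j=l$, and height $|C|+1$ otherwise; in both cases the height is at least $2$. No chain prime contains another. Indeed, chains of one type have equal size, and for $j\neq l$ a chain of type $(j,j)$ or $(l,l)$ is larger than a chain of type $(j,l)$.

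\subsection{The Module is an Ideal}
By Lemma \ref{filtration}, an associated prime of $M_\fm$ has the form $\fq_E=\fq_{E'}$, with $E$ a left pattern and $E'$ a right pattern. By \eqref{asym} both patterns are empty. Hence $M_\fm$ is torsion free, and it has rank one by the same lemma. As $\cO$ is factorial, $M_\fm$ is isomorphic to an ideal $\fa\subset\cO$ that is contained in no prime of height one. We must show that $\fa$ is the intersection of the chain primes.

Let $\fp\subset\cO$ be generated by differences of variables. Its \emph{blocks} are the classes of the variables $x_s,y_j$ modulo $\fp$. Let $V(\fp)\subset(\C^\times)^{k+r}$ be the subtorus on which the coordinates in each block agree. Call $z\in V(\fp)$ \emph{general} if any two factors of $\nu^{1/2}\Pi_z$ or $\pi_z$ whose variables are in different blocks lie on different cuspidal lines. This excludes countably many proper subvarieties, so general points are Zariski dense in $V(\fp)$. By \eqref{tor2} and localization,
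\begin{equation}\label{pd}
\Ext^i_{\G_{n-1}}(\Pi_z,\pi_z)=0\ \text{ for some } z\in V(\fp)\quad\Longrightarrow\quad\pd M_\fp<i.
\end{equation}

\subsection{The Associated Primes}

\begin{lemma}\label{ass}
Every associated prime of $\cO/\fa$ is a chain prime.
\end{lemma}

\begin{proof}
Let $\fp$ be an associated prime, of height $h\geq2$. The Auslander-Buchsbaum formula gives $\pd M_\fp=h-1$. By Lemma \ref{filtration} there are a left pattern $E$ and a right pattern $E'$ such that $\fq=\fq_E$ and $\fq'=\fq_{E'}$ lie in $\fp$ and have height at least $h-1$. By \eqref{asym}, neither of $\fq,\fq'$ contains the other. Hence both have height $h-1$, and the prime ideal $\fq+\fq'$ equals $\fp$.

The blocks of $\fq$ are thus obtained from those of $\fp$ by splitting one block $\cB$ in two. Similarly $\fq'$ splits one block $\cB'$. By \eqref{asym}, $\fq$ and $\fq'$ have no common block with more than one element, so all other blocks of $\fp$ are singletons. Each block of $\fq$ or $\fq'$ contains at most one $y$-variable, and contains one unless it is a singleton. This leaves three cases. In each of them $z$ denotes a general point of $V(\fp)$.

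\smallskip
\textbf{Case 1.} Suppose that $\cB\neq\cB'$. Then $\cB'$ is a block of $\fq$, so $\cB'=\{y_j\}\cup\{x_s:s\in E_j\}$ for some $j$. Hence $E'_j\subset E_j$, and $E'_j=\emptyset$ by \eqref{asym}. Since $\cB'$ is a union of two blocks of $\fq'$, we get $|E_j|=1$. Likewise $\cB$ consists of one $x$-variable and one $y$-variable. So $h=2$, and $\Pi_z$ and $\pi_z$ are irreducible and generic. Theorem \ref{chan} and \eqref{pd} give $\pd M_\fp=0$, a contradiction.

\smallskip
\textbf{Case 2.} Suppose that $\cB=\cB'=\{y_j\}\cup\{x_c:c\in C\}$. Then $|C|=h$, and each of $E_j$ and $E_j'$ omits one element of $C$. By \eqref{asym},
\[ C=E_j\cup\{t\}=\{s\}\cup E_j',\qquad s=\min E_j,\quad t=\max E'_j. \]
If $h\geq3$, then $E_j$ and $E'_j$ overlap, so $C$ is a chain of type $(j,j)$. If $h=2$, then $C=\{s,t\}$ and $\rho_t=\nu^{|\Delta_j|}\rho_s$. Were $C$ not a chain, $\Pi_z$ would be standard and $\pi_z$ irreducible generic, which gives the same contradiction as in Case 1.

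\smallskip
\textbf{Case 3.} Suppose that $\cB=\cB'=\{y_j,y_l\}\cup\{x_c:c\in C\}$ with $j\neq l$. Then $|C|=h-1$ and $C=E_j\sqcup E_l=E'_j\sqcup E'_l$. The two decompositions differ, so $\Delta_j$ and $\Delta_l$ lie on one cuspidal line.

Choose $s\in C$ with $\rho_s$ maximal, and name the indices so that $s\in E_j$. Then $\nu^{1/2}b(\Delta_j)$ is greater than every $\rho_c$. Hence $E'_j=\emptyset$ and $E'_l=C$. It follows that no $\rho_c$ equals $\nu^{-1/2}a(\Delta_l)$, so $E_l=\emptyset$ and $E_j=C$. Thus $(\nu^{1/2}\rho_c)_{c\in C}$ is an initial part of $\Delta_j$, and $(\nu^{-1/2}\rho_c)_{c\in C}$ is a final part of $\Delta_l$. This means that $\Delta_l$ precedes $\Delta_j$ and that $C$ is a chain of type $(j,l)$.

If $l<j$, then $\pi_z^\vee$ is standard. Lemma \ref{topdegree} and \eqref{pd} then give $\pd M_\fp<|C|=h-1$, which is false. So $j<l$, and $\fp$ is a chain prime.
\end{proof}

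\subsection{Every Chain Prime Occurs}
Fix a chain prime $\fp=\fp_{j,l,C}\cO$ of height $h$. The left patterns $E$ with $\fq_E\subset\fp$ are the following: $E_j$ consists of the first $d$ elements of $C$, where $0\leq d\leq h-1$, and the other sets are empty. For the right patterns, $E_l$ consists of the last $d$ elements of $C$, with the same range of $d$. Let $\fq$ and $\fq'$ be the ideals of the left and right patterns with $d=h-1$. Then $\fq+\fq'=\fp$.

\begin{lemma}\label{occurs}
We have $\fa\subset\fp$.
\end{lemma}

\begin{proof}
Suppose not, so that $M_\fp$ is cyclic. The element $m_0$ does not generate $M_\fp$, because the left filtration of $M_\fp$ has $h\geq2$ nonzero quotients. So $m_0\in\fp M_\fp$. Hence $m_0$ has zero image in $M\otimes_R\C_z$ for all $z$ in a dense open subset of $V(\fp)$. Choose a general $z$ in this subset. Then every $\G_{n-1}$-map $\Pi_z\to\pi_z$ vanishes on the bottom layer of $\Pi_z$.

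From now on let $\rho_s$ and $\Delta_i$ denote the twisted data, for which $C$ is still a chain. Put $\Sigma=[\nu^{-1/2}a(\Delta_j),\nu^{1/2}b(\Delta_l)]$. Then $\Pi_z$ has the irreducible generic quotient
\[ \Pi'=Q(\Sigma)\times\prod_{s\notin C}\rho_s. \]
Also $\pi_z$ has an irreducible generic submodule $\pi'$. It is $\pi_z$ itself if $j=l$. If $j<l$, it is obtained by replacing $\Delta_j$ and $\Delta_l$ by their union and intersection.

By Theorem \ref{chan} there is a nonzero map $\Pi'\to\pi'$. It vanishes on the bottom layer of $\Pi'$, since that layer is the image of the bottom layer of $\Pi_z$. So by \eqref{frob} there is $d>0$ with
\[ \big(\nu^{1/2}\Pi'^{(n-d)}\otimes(\pi'^\vee)^{(n-1-d)}\big)_{\G_d}\neq0. \]
We compare cuspidal supports. As $z$ is general, some nonempty final part $\Gamma$ of $\nu^{1/2}\Sigma=[a(\Delta_j),\nu b(\Delta_l)]$ must be a union of initial parts of segments of $\pi'$. Now $\Gamma$ contains $\nu b(\Delta_l)$, which is not in $\Delta_j\cap\Delta_l$. This is impossible if $j=l$. If $j<l$, it forces $\Gamma$ to contain a nonempty initial part of $\Delta_j\cup\Delta_l$. Then $a(\Delta_l)\in\Gamma$, which is impossible because $a(\Delta_l)<a(\Delta_j)$.
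\end{proof}

\begin{proof}[Proof of Proposition \ref{ideal}]
By Lemmas \ref{ass} and \ref{occurs}, the associated primes of $\cO/\fa$ are exactly the chain primes, and none is embedded. It remains to show that $\fa_\fp=\fp\cO_\fp$ for each chain prime $\fp$.

The left filtration of $\fa_\fp$ has $h$ cyclic quotients, the last being $\cO_\fp/\fq\cO_\fp$. So $\fa_\fp=(g_1,\dots,g_h)$ for some elements $g_i$ with
\[ (g_1,\dots,g_{h-1}):g_h=\fq\cO_\fp. \]
The ideal $\fa_\fp$ is primary to the maximal ideal of $\cO_\fp$, a regular local ring of dimension $h$. Therefore $g_1,\dots,g_h$ is a regular sequence, and the colon ideal above equals $(g_1,\dots,g_{h-1})$. Thus $\fq\subset\fa_\fp$. The right filtration gives $\fq'\subset\fa_\fp$ in the same way. Since $\fq+\fq'=\fp$, the proof is complete.
\end{proof}

\subsection{Proof of Corollary \ref{criterion}}
If $\Pi$ is good to every $\Delta_j$, then $I(\Pi,\pi)=P$, and (2), (3) and (4) hold. Suppose that $\Pi$ is bad to $\Delta_j$. Localized at a chain prime of type $(j,j)$, the ideal $I(\Pi,\pi)$ becomes the maximal ideal of a regular local ring of dimension $m+1$. The $i$-th Betti number of that ideal is $\binom{m+1}{i+1}$, and Betti numbers do not increase under localization. This proves the inequality. Since $m\geq1$, it also shows that (2), (3) and (4) fail. \qed

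\section{Proof of Theorem \ref{irreducible}}\label{s:irr}

Let $e(\Delta)$ be the real number for which $\nu^{-e(\Delta)}Q(\Delta)$ is unitary. If $\Delta_l$ precedes $\Delta_j$, then $e(\Delta_l)<e(\Delta_j)$. Number the segments so that $e(\Delta_1)\geq\dots\geq e(\Delta_r)$, and let $\lambda$ be the product of the $Q(\Delta_j)$ in this order. Let $\lambda'$ be their product in order of increasing $e(\Delta_j)$, with ties left in the original order.

Let $\btau$ and $\btau'$ be the families of Section \ref{s:families} for $\lambda$ and $\lambda'$, with $Y_j$ attached to $\Delta_j$ in both. By Proposition \ref{ideal} we may identify
\[ \cM(\btau')_\fm=I\cO,\qquad \cM(\btau)_\fm=J\cO. \]

\subsection{The Intertwining Operator}
The standard intertwining integral from $\lambda'^\vee$ to $\lambda^\vee$ converges for all twists $Y$ near $1$, and depends rationally on $Y$ (see \cite[\S IV]{wa}). It therefore defines a map $T:\btau'\to\btau$ over the local ring of $R_Y$ at $1$. At $Y=1$ its image is the Langlands quotient $\pi^\vee$. Since $\cM$ is exact, the localization of $\cM(\pi^\vee)$ at $x=0$ is the image of the induced map
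\begin{equation}\label{image}
I\cO/\fy I\cO\longrightarrow J\cO/\fy J\cO.
\end{equation}

The top derivatives of $\btau'$ and $\btau$ are free of rank one. On them $T$ is multiplication by an element $\gamma$, which is well defined up to a unit and does not depend on $\Pi$. We claim that $\cM(T):I\cO\to J\cO$ is multiplication by $\gamma$, up to a unit.

Let $m_0'\in I\cO$ and $m_0\in J\cO$ be the generators coming from the bottom layer, so that $\cM(T)m_0'=\gamma m_0$. Let $\fp$ be a prime of height one. Both ideals localize to $\cO_\fp$. By Lemma \ref{filtration}, the valuation of $m_0$ at $\fp$ is the number of left patterns $E$ with $\fq_E=\fp$. This number does not depend on the order of the segments, so it is also the valuation of $m'_0$. Hence $m_0/m_0'$ is a unit, which proves the claim.

\subsection{The Computation of $\gamma$}

\begin{lemma}\label{gamma}
Up to a unit, $\gamma=\Theta$.
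\end{lemma}

\begin{proof}
The operator $T$ is a composite of operators induced from two adjacent factors, one for each pair $(j,l)$ with $e(\Delta_j)>e(\Delta_l)$. The top derivative of a product is naturally the tensor product of the top derivatives. So we may assume that $r=2$ and $e(\Delta_1)>e(\Delta_2)$. If the segments are not linked, then $T$ is an isomorphism at $Y=1$, and $\gamma$ is a unit.

Suppose that $\Delta_2$ precedes $\Delta_1$. The operator commutes with twisting both factors by one character, so $\gamma$ may be taken to be a function of $Y_1/Y_2$. Thus, up to a unit, $\gamma$ is zero or a power of $y_1-y_2$. We are free to choose $\Pi$. Take the product of the members of $[\nu^{-1/2}a(\Delta_1),\nu^{1/2}b(\Delta_2)]$ in increasing order, followed by as many characters as are needed, on unrelated cuspidal lines. There is exactly one chain $C$, and it has type $(1,2)$. So $I=P$ and $J=\fp_{1,2,C}$. Since $\gamma I\cO\subset J\cO$, the element $\gamma$ is not a unit.

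Suppose that $(y_1-y_2)^2$ divides $\gamma$. Then $\gamma\in\fy J\cO$, so the map \eqref{image} is zero and $\cM(\pi^\vee)$ vanishes at $x=0$. The representations $\lambda^\vee$ and $\lambda'^\vee$ have the same two composition factors, one of which is $\pi^\vee$. By exactness, $I\cO/\fy I\cO\cong J\cO/\fy J\cO$. But the first module is cyclic and the second is not. Hence $\gamma$ is a unit times $y_1-y_2$.
\end{proof}

By Lemma \ref{gamma}, the image of \eqref{image} is the localization of $N=(\Theta I+\fy J)/\fy J$ at $x=0$. Theorem \ref{irreducible} now follows from \eqref{tor1} with $\tau=\pi^\vee$. \qed

\section{Proof of Theorem \ref{lines}}\label{s:lines}

Under (A) all chains have type $(j,j)$, and an index $s$ occurs in chains for at most one $j$. The substitution $x_s\mapsto x_s+y_j$ for such $s$ turns $I(\Pi,\pi)$ into the monomial ideal $\bigcap_C(x_c:c\in C)$. Its minimal generators are the products $\prod_{s\in D}x_s$, where $D$ is a minimal set meeting every chain. This proves the first assertion.

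The count is a product of separate counts, one for each segment. Since $f$ is increasing and $f(a)f(b)\leq f(a+b)$, the upper bound follows from the next lemma.

\begin{lemma}
Let $w$ be a word of length $k$ in the letters $0,1,\dots,c$ which contains $01\cdots c$ as a subsequence. Then there are at most $f(k)$ minimal sets of positions that meet every occurrence of this subsequence.
\end{lemma}

\begin{proof}
We use induction on $c$. Note that $f(a)+f(b)\leq f(a+b)$ for $a,b\geq1$. For $a,b\geq2$ this holds because $f(a),f(b)\geq2$; for $b=1$, increase one part by $1$.

Suppose first that some letter $i$ appears only once, at position $p$. An occurrence consists of $p$, an occurrence of $0\cdots(i-1)$ before $p$, and an occurrence of $(i+1)\cdots c$ after $p$. The last two are chosen independently. So a minimal set is either $\{p\}$ or a minimal set for one of the two shorter problems, where the first is absent if $i=0$ and the second if $i=c$. The bound follows by induction and the inequality above.

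Suppose now that each letter $i$ appears $d_i\geq2$ times, and let $D$ be a minimal set. Put $s_{-1}=0$. Let $s_i$ be the first position after $s_{i-1}$ that carries the letter $i$ and is not in $D$. This process stops, say because $s_j$ does not exist, with $j\leq c$. Put $s_j=k+1$, and let
\[ D'=\{s : s_{i-1}<s<s_i \text{ and } w_s=i \text{ for some } 0\leq i\leq j\}. \]
Then $D'\subset D$. An occurrence avoiding $D'$ would have its letter $i$ at a position $\geq s_i$ for every $i\leq j$, which is impossible for $i=j$. So $D=D'$ by minimality, and $D$ is determined by $s_0,\dots,s_{j-1}$. The number of minimal sets is therefore at most
\[ \sum_{j=0}^c\prod_{i<j}d_i\leq\prod_{i=0}^cd_i\leq f(k).\qedhere \]
\end{proof}

To see that the bound is attained, write $n=n_1+\dots+n_p$ with $\prod n_i=f(n)$ and all $n_i\geq 2$. Choose characters $\chi_1,\dots,\chi_{2p-1}$ of $F^\times$, no two of which differ by a power of $\nu^{1/2}$, and put
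\[ \Pi=\chi_1\xi(n_1)\times\dots\times\chi_p\xi(n_p),\qquad \pi=\chi_1\St_{n_1-1}\times\dots\times\chi_p\St_{n_p-1}\times\chi_{p+1}\times\dots\times\chi_{2p-1}. \]
There are $p$ disjoint chains, of sizes $n_1,\dots,n_p$. So the multiplicity is $f(n)$. \qed

\section{Proof of Theorem \ref{growth}}\label{s:growth}

\subsection{The Upper Bound}
Every principal series is a quotient of a product of cuspidal representations. So we may take $\Pi=\rho_1\times\dots\times\rho_k$, with $k\leq n$. Let $\pi$ be irreducible and generic. We show that the multiplicity is at most $2^{k-1}$.

Move each segment to which $\Pi$ is good to a new cuspidal line, unrelated to all the others. By Theorem \ref{main} this does not change the multiplicity. Choose $s_0$ such that $\nu\rho_{s_0}$ is not a factor of $\Pi$. If $\Pi$ is bad to $\Delta_j$, then every member of $\nu^{1/2}\Delta_j$ is a factor of $\Pi$. Hence $\nu^{1/2}\rho_{s_0}$ is not in the cuspidal support of $\pi$.

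For $D\subsetneq\{1,\dots,k\}$, let $\Pi_D$ be the ordered product of the $\rho_s$ with $s\in D$, and let $d=n(\Pi_D)$. The Bernstein-Zelevinsky filtration and \eqref{frob} give
\[ \dim\Hom_{\G_{n-1}}(\Pi,\pi)\leq\sum_D\dim\Hom_{\G_d}(\nu^{1/2}\Pi_D,V_d),\qquad V_d=\big((\pi^\vee)^{(n-1-d)}\big)^\vee. \]
By \cite[Proposition 2.5 and Corollary 2.6]{ch21}, the cosocle of a derivative of an irreducible generic representation is a multiplicity free sum of generic representations. So the same is true of the socle of $V_d$. Since $\Pi_D$ has exactly one generic composition factor, each term of the sum is at most $1$. The terms with $s_0\in D$ vanish, by comparing cuspidal supports. Hence the sum is at most $2^{k-1}$.

\subsection{An Amplification Lemma}
For $a,b\geq1$, let $u(a,b)$ be the Speh representation of $\G_{ab}$, that is, the Langlands quotient of
\[ \nu^{(b-1)/2}\St_a\times\nu^{(b-3)/2}\St_a\times\dots\times\nu^{-(b-1)/2}\St_a. \]
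Factors $u(a,0)$ and $u(0,b)$ are to be omitted. Let $\cU$ be the set of products of these representations. We use two results of Tadi\'c.
\begin{itemize}
\item[(T1)] Any product of representations $u(a,b)$ and $\nu^\alpha u(a,b)\times\nu^{-\alpha}u(a,b)$, with $0<\alpha<1/2$, is irreducible and unitary \cite{ta86}.
\item[(T2)] The representation $\nu^{-1/2}u(a,b)\times\nu^{1/2}u(a,b)$ has length two. Its composition factors are $u(a+1,b)\times u(a-1,b)$ and $u(a,b+1)\times u(a,b-1)$ \cite{ta95,ta15}.
\end{itemize}

For $u=u(a,b)$ write $u_\pm=\nu^{\pm1/2}u$. Let $u'$ be an irreducible quotient of $u_-\times u_+$, and let $u''$ be the kernel. The contravariant functor $V\mapsto\theta(V)^\vee$ fixes irreducible representations and reverses products. So $u''$ is a quotient of $u_+\times u_-$.

If $b\leq2$, then $u_+\times u_-$ is a quotient of a standard representation whose Langlands quotient is $u(a,b+1)\times u(a,b-1)$. Hence
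\begin{equation}\label{order}
u'=u(a+1,b)\times u(a-1,b),\qquad u''=u(a,b+1)\times u(a,b-1)\qquad(b\leq2).
\end{equation}

For $U\in\cU$, let $m(U)$ be the maximum of $\dim\Hom_{\G_{n(U)}}(\Pi,U)$ over all products $\Pi$ of characters. As $U$ is irreducible, some such $\Pi$ maps onto the direct sum of $m(U)$ copies of $U$. It follows that $m(U_1\times U_2)\geq m(U_1)m(U_2)$. Also $m(U)\geq1$. Below, $V^p$ means the product $V\times\dots\times V$ with $p$ factors.

\begin{lemma}\label{amplify}
Let $U=u_1\times\dots\times u_s$ with each $u_i$ of the form $u(a,b)$. Let $p\geq1$ and $0\leq e_i\leq p-1$, and put $\widetilde U=\prod_i(u_i')^{p-e_i}\times(u_i'')^{e_i}$. Then $n(\widetilde U)=2p\,n(U)$, and
\[ m(\widetilde U)\geq m(U)^{2p}\prod_{i=1}^s\binom{p-1}{e_i}. \]
\end{lemma}

\begin{proof}
First consider a single $u=u(a,b)$. For any $W\in\cU$ the product $u_-\times W$ is irreducible. Indeed its twist $\nu^{-1/4}u\times\nu^{1/4}W$ is part of a product which is irreducible by (T1). In particular $u_-$ commutes with $W$.

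So $u_-\times u_+\times u_-$ has length two. It has the non-isomorphic irreducible quotients $u'\times u_-$ and $u_-\times u''$, and is therefore isomorphic to $(u'\oplus u'')\times u_-$. By induction,
\[ (u_-\times u_+)^p\cong(u'\oplus u'')^{p-1}\times u_-\times u_+. \]
This maps onto the direct sum of $\binom{p-1}{e}$ copies of $(u')^{p-e}\times(u'')^e$, for each $e$.

We now separate the factors $u_i$ by deformation. For $t\in(\C^\times)^s$ let $\chi_i=t_i^{v(\det)}$, and put
\[ V_t=\Big(\prod_i\chi_iu_{i,-}\times\prod_i\chi_iu_{i,+}\Big)^p,\qquad W_t=\prod_i\chi_i\big((u_i')^{p-e_i}\times(u_i'')^{e_i}\big). \]
For $t$ in a Zariski dense set, factors with different $i$ lie on different cuspidal lines. Then $V_t\cong\prod_i\chi_i(u_{i,-}\times u_{i,+})^p$, and so
\begin{equation}\label{semicont}
\dim\Hom(V_t,W_t)\geq\prod_i\binom{p-1}{e_i}.
\end{equation}
This $\Hom$ space can be computed on Iwahori-fixed vectors \cite{bo}. These form modules of constant finite dimension over the Iwahori-Hecke algebra, and their matrices are regular in $t$. So the left side of \eqref{semicont} is upper semicontinuous, and \eqref{semicont} holds for all $t$.

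At $t=1$ we have $V_1=(\nu^{-1/2}U\times\nu^{1/2}U)^p$ and $W_1=\widetilde U$. If $\Pi$ maps onto $m(U)$ copies of $U$, then $(\nu^{-1/2}\Pi\times\nu^{1/2}\Pi)^p$ maps onto $m(U)^{2p}$ copies of $V_1$. The lemma follows.
\end{proof}

\subsection{The Lower Bound in Part (1)}
Let $\cU_2\subset\cU$ be the set of products of the $u(a,b)$ with $b\leq2$. We first show that
\begin{equation}\label{two}
\sup_{U\in\cU_2}m(U)^{1/n(U)}\geq2.
\end{equation}
For integers $a,t\geq0$ define numbers $w_t(a)\geq1$ by $w_0(a)=w_t(0)=1$ and
\[ w_{t+1}(a)^2=w_t(a+1)w_t(a-1)+1\qquad(a\geq1). \]
(The fixed points of this recursion solve the $Q$-system of $\mathfrak{sl}_2$, and (T2) is a form of the $T$-system; see \cite{kns}.) For $U\in\cU_2$, let $w_t(U)$ be the product of the $w_t(a)$ over the factors $u(a,1)$ of $U$. Put
\[ \kappa_t=\sup_{U\in\cU_2}\big(m(U)w_t(U)\big)^{1/n(U)}. \]
Then $\kappa_0$ is the left side of \eqref{two}. Taking $U=u(1,1)$ gives $\kappa_t\geq w_t(1)$.

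We claim that $\kappa_t\geq\kappa_{t+1}$. Apply Lemma \ref{amplify} to $U=u_1\times\dots\times u_s\in\cU_2$, using \eqref{order}. If $u_i=u(a,2)$, take $e_i=0$. If $u_i=u(a,1)$, then $w_t(u_i'')=1$ and $g=w_t(u_i')=w_t(a+1)w_t(a-1)\geq1$. By the binomial theorem we can choose $e_i$ with
\[ \binom{p-1}{e_i}g^{p-e_i}\geq\frac{g(g+1)^{p-1}}{p}\geq\frac{w_{t+1}(a)^{2p}}{2p}. \]
Then $\widetilde U\in\cU_2$, and
\[ m(\widetilde U)w_t(\widetilde U)\geq(2p)^{-s}\big(m(U)w_{t+1}(U)\big)^{2p}. \]
Take the root of order $2p\,n(U)$ and let $p\to\infty$. This proves the claim, so $\kappa_0\geq w_t(1)$ for all $t$.

By induction, $w_t(a)$ is nondecreasing in $t$ and is at most $a+1$. The limit $w(a)\geq1$ satisfies $w(0)=1$ and $w(a)^2-w(a+1)w(a-1)=1$. Comparing this equation at $a$ and $a+1$ shows that $(w(a+1)+w(a-1))/w(a)$ does not depend on $a$. At $a=1$ its value is $w(1)$. If $w(1)<2$, then all second differences of $w$ are at most $w(1)-2<0$, and $w$ eventually becomes negative. So $w(1)=2$, which proves \eqref{two}.

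Let $0<\varepsilon<1$, and fix $U\in\cU_2$ with $m(U)\geq(2-\varepsilon)^{n(U)}$. For each $n$, let $U_n$ be the representation of $\G_n$ formed from $\lfloor n/n(U)\rfloor$ copies of $U$ and copies of $u(1,1)$. Then $m(U_n)\geq(2-\varepsilon)^{n-n(U)}$.

Let $\pi$ be the product of one $\St_a$ for each factor $u(a,2)$ of $U_n$, together with enough copies of $u(1,1)$ to give a representation of $\G_{n-1}$. It is irreducible and tempered, hence generic. The Arthur parameters of $U_n$ and $\pi$ form a relevant pair in the sense of Gan, Gross and Prasad. Chan \cite{ch22} proved that relevant pairs have nonzero $\Hom$, so $\Hom_{\G_{n-1}}(U_n,\pi)\neq0$. Some principal series maps onto $m(U_n)$ copies of $U_n$, and therefore
\[ \mu_{\rm gen}(n)\geq(2-\varepsilon)^{n-n(U)}. \]
Together with the upper bound, this proves part (1).

\subsection{Proof of Part (2)}
Start with $U^{[0]}=u(1,1)$. Obtain $U^{[t+1]}$ from $U^{[t]}$ by Lemma \ref{amplify}, with $p=4$ and all $e_i=2$. Each factor $u(a,b)$ is replaced by two copies of each of $u(a\pm1,b)$ and $u(a,b\pm1)$. So $n(U^{[t]})=8^t$, and $U^{[t]}$ has $2^tN_t$ factors, where $N_t$ is the number of $t$-step nearest neighbour walks in $\mathbb Z_{>0}^2$ starting at $(1,1)$.

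The number of $j$-step walks in $\mathbb Z_{>0}$ starting at $1$ is $\binom{j}{\lfloor j/2\rfloor}\geq2^j/(2\sqrt{j+1})$. Therefore
\[ N_t=\sum_{j=0}^t\binom tj\binom{j}{\lfloor j/2\rfloor}\binom{t-j}{\lfloor(t-j)/2\rfloor}\geq\frac{4^t}{4(t+1)}. \]
Each factor contributes $\binom32=3$ in Lemma \ref{amplify}, so
\[ \frac{\log m(U^{[t+1]})}{8^{t+1}}\geq\frac{\log m(U^{[t]})}{8^t}+\frac{\log3}{32(t+1)}. \]
Summing gives $\log m(U^{[t]})\geq\frac{\log3}{32}\,8^t\log t$.

Given a large $n$, choose $t$ with $8^t\leq n-1<8^{t+1}$. Let $\pi$ be the product of $U^{[t]}$ with $n-1-8^t$ copies of $u(1,1)$. It is irreducible and unitary, and $\log m(\pi)\geq c\,n\log\log n$ for an absolute constant $c>0$.

Let $\Pi_0$ be a principal series of $\G_{n-1}$ mapping onto $m(\pi)$ copies of $\pi$. The restriction of $\Pi=\nu^{-1/2}\Pi_0\times1$ to $\G_{n-1}$ has $\Pi_0$ as a quotient, namely the top layer of the filtration in \cite[Proposition 2.4]{ch23}. Hence $\dim\Hom_{\G_{n-1}}(\Pi,\pi)\geq m(\pi)\geq(\log n)^{cn}$. \qed

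\begin{thebibliography}{99}

\bibitem{agrs} A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann, \emph{Multiplicity one theorems}, Ann. of Math. 172 (2010), 1407--1434.

\bibitem{be} J. Bernstein, \emph{Representations of $p$-adic groups}, lecture notes written by K. Rumelhart, Harvard University, 1992.

\bibitem{bz} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.

\bibitem{bo} A. Borel, \emph{Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup}, Invent. Math. 35 (1976), 233--259.

\bibitem{ch21} K. Y. Chan, \emph{Homological branching law for $(\GL_{n+1}(F),\GL_n(F))$: projectivity and indecomposability}, Invent. Math. 225 (2021), 299--345.

\bibitem{ch22} K. Y. Chan, \emph{Restriction for general linear groups: the local non-tempered Gan-Gross-Prasad conjecture (non-Archimedean case)}, J. Reine Angew. Math. 783 (2022), 49--94.

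\bibitem{ch23} K. Y. Chan, \emph{Ext-multiplicity theorem for standard representations of $(\GL_{n+1},\GL_n)$}, Math. Z. 303 (2023); arXiv:2104.11528.

\bibitem{chq} K. Y. Chan, \emph{Quotient branching law for $p$-adic $(\GL_{n+1},\GL_n)$ I: generalized Gan-Gross-Prasad relevant pairs}, arXiv:2212.05919.

\bibitem{cq} K. Y. Chan and M. S. Qadri, \emph{An inductive Ext non-vanishing theorem for the $p$-adic general linear group}, arXiv:2601.20635.

\bibitem{cs} K. Y. Chan and G. Savin, \emph{A vanishing Ext-branching theorem for $(\GL_{n+1}(F),\GL_n(F))$}, Duke Math. J. 170 (2021), 2237--2261.

\bibitem{fo} B. Feigin and A. Odesskii, \emph{Quantized moduli spaces of the bundles on the elliptic curve and their applications}, in: Integrable structures of exactly solvable two-dimensional models of quantum field theory, Kluwer, 2001.

\bibitem{kns} A. Kuniba, T. Nakanishi and J. Suzuki, \emph{$T$-systems and $Y$-systems in integrable systems}, J. Phys. A 44 (2011), 103001.

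\bibitem{pa} B. Pattanayak, \emph{Quotient branching laws and unitary Gan-Gross-Prasad relevance for general linear groups}, arXiv:2512.11696.

\bibitem{pr} D. Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the International Congress of Mathematicians (Rio de Janeiro, 2018); arXiv:1306.2729.

\bibitem{qa} M. S. Qadri, \emph{On higher multiplicity upon restriction from $\GL(n)$ to $\GL(n-1)$}, arXiv:2308.06698.

\bibitem{qa24} M. S. Qadri, \emph{Non-tempered Ext branching laws for the $p$-adic general linear group}, arXiv:2402.07423.

\bibitem{ro} F. Rodier, \emph{Repr\'esentations de $\GL(n,k)$ o\`u $k$ est un corps $p$-adique}, S\'eminaire Bourbaki, Ast\'erisque 92--93 (1982), 201--218.

\bibitem{ta86} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 335--382.

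\bibitem{ta95} M. Tadi\'c, \emph{On characters of irreducible unitary representations of general linear groups}, Abh. Math. Sem. Univ. Hamburg 65 (1995), 341--363.

\bibitem{ta15} M. Tadi\'c, \emph{On the reducibility points beyond the ends of complementary series of $p$-adic general linear groups}, J. Lie Theory 25 (2015), 147--183.

\bibitem{vs} C. G. Venketasubramanian, \emph{On representations of $\GL(n)$ distinguished by $\GL(n-1)$ over a $p$-adic field}, Israel J. Math. 194 (2013), 1--44.

\bibitem{wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003), 235--333.

\bibitem{ze} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

\end{thebibliography}

\end{document}
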